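\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumerate}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb P}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\mE}{{\bar{\mathcal E}}}
\newcommand{\mF}{{\mathcal F}}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}

\title{A short proof of the non-Archimedean Hodge-$\D$-conjecture for products of Tate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_1$ and $E_2$ be non-isogenous elliptic curves with split
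multiplicative reduction over a local field. We give a short proof of
Sreekantan's theorem that
$$\partial:CH^2(E_1\times E_2,1)\otimes\Q\longrightarrow PCH^1(\XX_v)$$
is onto for every semi-stable model $\XX$ of $E_1\times E_2$. In
suitable Weierstra{\ss} coordinates, the element one needs is the
function $y_1-y_2$ on the curve $x_1=x_2$. Its boundary does not have
to be computed, because the signs of the multiplicities are enough.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth proper surface over a local field and $\XX$ a
semi-stable model of $X$ with special fibre $\XX_v$. Taking divisors
on $\XX$ gives a map
$$\partial:CH^2(X,1)\otimes\Q\longrightarrow PCH^1(\XX_v)$$
to a group of $1$-cycles on the special fibre. The surjectivity of
$\partial$ is a non-Archimedean counterpart of Beilinson's
Hodge-$\D$-conjecture, which Chen and Lewis \cite{lech} proved for
general Abelian and $K3$ surfaces. For a product $X=E_1\times E_2$ of
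elliptic curves the question depends on the reduction of the factors.

\begin{itemize}
\item If both have good reduction, surjectivity is due to Spie{\ss}
\cite{spie}.
\item If one has good and the other split multiplicative reduction,
decomposable elements suffice.
\item If both have split multiplicative reduction and they are not
isogenous, a further element is needed. Surjectivity is then the main
theorem of Sreekantan's paper \cite{sree}.
\end{itemize}

This paper gives a new proof in the third case (Theorem \ref{main}).

The proof in \cite{sree} adapts the method of Spie{\ss}. It obtains a
genus two curve from an anti-isometry of torsion subgroups by a
theorem of Frey and Kani, and identifies the stable reduction of that
curve. It then reads off the regular model from Parshin's
classification and solves for the multiplicities of a function along
the special fibre. The later paper \cite{sree22} on Abelian surfaces
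uses Collino's cycle, again with Parshin's classification. Both take
the dimension of $PCH^1$, and its independence of the model, from
Consani's conditional formula in terms of a local $L$-factor
\cite{cons}.

We use none of these results. Up to isogeny the two curves are
$y^2+xy=x^3+t_1$ and $y^2+xy=x^3+t_2$. On the curve $x_1=x_2=x$ in
their product one has
$$(y_1-y_2)(y_1+y_2+x)=t_1-t_2,$$
so $y_1-y_2$ is a unit away from the origin and defines an element of
$CH^2(X,1)$. We never determine the reduction of this curve. Its
unknown components all lie over one point, at which $y_1-y_2$
vanishes, and we detect the element with a linear form that is
non-negative on every curve over that point.

Several ingredients have precedents. Sato \cite{sato} constructed
higher Chow cycles on complex Kummer surfaces from the curve $x_1=x_2$
and the function $(y_1+y_2)/(y_1-y_2)$ in Legendre coordinates; see
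also \cite{cdkl}. Our element is a variant of his. Sreekantan
\cite{sree25} generalized Sato's cycles and found their boundaries at
smooth fibres where the factors become isogenous. The model we use is
a small resolution of the kind used by Gross and Schoen \cite{grsc},
and our three generators correspond to those of \cite{sree}. Bloch,
Gillet and Soul\'e \cite{bgs} compared the cycle groups of different
models assuming resolution of singularities. We avoid resolution by
composing a graph with its transpose, a device used for coherent
cohomology by Chatzistamatiou and R\"ulling \cite{chru}.

Section 2 recalls the definitions and shows that it suffices to treat
one model of one surface in the isogeny class. Section 3 describes
such a model, constructs the element and proves the theorem. Section 4
notes some other cases that the argument covers.

\section{Preliminaries}

Let $K$ be a local field, of any characteristic, with ring of integers
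$\OO$, uniformizer $\pi$ and closed point $v$. Let $X$ be a connected
smooth proper surface over $K$. A \emph{model} of $X$ is a flat proper
$\OO$-scheme $\XX$ with generic fibre $X$. It is \emph{semi-stable} if
it is regular and its special fibre $Y=\XX_v$ is a reduced normal
crossings divisor with smooth components. Products of models are taken
over $\OO$. \emph{All Chow groups, higher Chow groups and Grothendieck
groups are tensored with $\Q$.}

\subsection{The group PCH}

Let $\XX$ be a regular model, $i:Y\to\XX$ the inclusion, and $Y_j$ the
components of $Y$. A class $z\in CH_1(Y)$ can be intersected with the
Cartier divisor $Y_j$. This gives a class $z|_{Y_j}\in CH_0(Y_j)$
which depends only on $i_*z\in CH^2(\XX)$ \cite[\S2.6, \S20.1]{fult}.
We write $z\cdot Y_j$ for its degree and call $z$ \emph{balanced} if
$z\cdot Y_j=0$ for all $j$. For a semi-stable model,
$$PCH^1(Y)=\{z\in CH_1(Y)\ :\ z|_{Y_j}=0\text{ for all }j\}.$$
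This is the group $\operatorname{Ker}(i^*i_*)/\operatorname{Im}(\gamma)$
of \cite{sree}, because $CH_1(Y)$ is the cokernel of the Gysin map
$\gamma:\bigoplus_{j<l}CH_1(Y_j\cap Y_l)\to\bigoplus_jCH_1(Y_j)$.

\subsection{The higher Chow group and the boundary map}

Elements of $CH^2(X,1)$ are represented by sums $\sum(C_l,f_l)$, where
$f_l$ is a non-zero rational function on an integral curve
$C_l\subset X$ and $\sum\div(f_l)=0$ as a $0$-cycle on $X$. If $\CC_l$
is the closure of $C_l$ in a regular model $\XX$, then
$$\partial\Big(\sum(C_l,f_l)\Big)=\sum\div_{\CC_l}(f_l)\in CH_1(Y).$$
We call such classes \emph{boundaries}. Every prime divisor of $\XX$
is a component of $Y$ or the closure of a curve on $X$. So the
definition of rational equivalence gives
\begin{equation}\label{loc}
z\in CH_1(Y)\text{ is a boundary}\iff i_*z=0\text{ in }CH^2(\XX).
\end{equation}
In particular boundaries are balanced, and they lie in $PCH^1(Y)$ when
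$\XX$ is semi-stable.

\subsection{Changing the model}

Write $K_0$ and $G_0$ for the Grothendieck groups of vector bundles
and of coherent sheaves. They agree on regular separated Noetherian
schemes. For a cycle $z=\sum n_VV$ put $[z]=\sum n_V[\OO_V]$. We need
three standard facts about a regular model $\XX$.

\begin{enumerate}[(a)]
\item \emph{A closed point $P$ has class $0$ in $K_0(\XX)$.} Indeed,
$P$ lies on the closure $B$ of some closed point of $X$. The scheme
$B$ is finite over $\OO$, hence local, so $0=[\OO_B/\pi\OO_B]$ is a
positive multiple of $[P]$.

\item \emph{The map $z\mapsto[z]$ is a well-defined injection
$CH^2(\XX)\to K_0(\XX)$.} On a regular separated Noetherian scheme of
finite dimension, $z\mapsto[z]$ identifies $CH^n$ with the $n$-th
graded piece of $K_0$ for the filtration by codimension of support,
both with rational coefficients \cite[Theorem 8.2]{giso}. By (a), the
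codimension $3$ step of the filtration is zero.

\item \emph{If $z$ is a $1$-cycle on $Y$, the restriction of $[z]$ to
$Y_j$ has class $[z|_{Y_j}]$ in $G_0(Y_j)$.} For a curve $\Gamma$,
both sides are the class of the complex
$\OO_\Gamma(-Y_j)\to\OO_\Gamma$.
\end{enumerate}

\begin{prop}\label{change}
Let $g:X'\to X$ be a finite surjective morphism of connected smooth
proper surfaces over $K$. Suppose that $X'$ has a regular model $\Z$
on which every balanced class is a boundary. Then
$\partial:CH^2(X,1)\to PCH^1(\XX_v)$ is surjective for every
semi-stable model $\XX$ of $X$.
\end{prop}

\begin{proof}
Let $z\in PCH^1(\XX_v)$. Let $T\subset\Z\times\XX$ be the closure of
the graph of $g$, with projections $p:T\to\Z$ and $h:T\to\XX$. Put
$\alpha=h^*[z]\in K_0(T)$. For every morphism $r:W\to T$ of finite
type,
\begin{equation}\label{kill}
r^*\alpha\ \text{ acts as zero on }\ G_0(W_v).
\end{equation}
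Indeed, $G_0(W_v)$ is generated by the classes of integral subschemes.
Each of these maps into some $Y_j$, and by (c) the restriction of
$[z]$ to $K_0(Y_j)=G_0(Y_j)$ is zero.

\smallskip
\emph{Step 1: $p_*\alpha=0$.} This class vanishes on $X'$. By (a) it
therefore equals $[D]+[z']$, for a $2$-cycle $D$ and a $1$-cycle $z'$
on $\Z_v$. The determinant of $[z]$ is trivial, and $p$ is an
isomorphism outside a subset of codimension at least $2$ in $\Z$. So
the determinant of $p_*\alpha$ is trivial, which means that a multiple
of $D$ is the divisor of a function. That function is a unit on $X'$,
hence algebraic over $K$, so $D$ is a rational multiple of
$\div(\pi)$. Since $[\OO_\Z/\pi\OO_\Z]=0$, we may change $z'$ and
assume $D=0$.

For each component $S$ of $\Z_v$, fact (c), the projection formula and
\eqref{kill} give
$$z'\cdot S=\chi\big(S,(p_*\alpha)|_S\big)
=\chi\big(p^{-1}S,\alpha|_{p^{-1}S}\big)=0,$$
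where $\chi$ is the Euler characteristic, measured by length over
$\OO$. Thus $z'$ is balanced, hence a boundary. By \eqref{loc} and
(b), $p_*\alpha=[z']=0$.

\smallskip
\emph{Step 2: $p^*p_*\alpha=\alpha$ in $G_0(T)$.} Let $W=T\times T$,
with projections $r_1,r_2$, and let $\Gamma_p\subset\Z\times T$ be the
transposed graph of $p$. As $\Z$ is regular, $p$ has finite
Tor-dimension, and so does its flat base change
$p\times1:W\to\Z\times T$. So the derived pull-back
$\tau=(p\times1)^*[\OO_{\Gamma_p}]$ is defined in $G_0(W)$. Flat base
change and the projection formula give
$$p^*p_*\alpha
=\mathrm{pr}_{T*}\big(\mathrm{pr}_\Z^*\,p_*\alpha\cdot[\OO_{\Gamma_p}]\big)
=r_{2*}(r_1^*\alpha\cdot\tau).$$
Since $p$ is an isomorphism on generic fibres, $\tau$ differs from the
class of the diagonal by a class coming from $G_0(W_v)$. By
\eqref{kill} we may replace $\tau$ by the class of the diagonal, and
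the right side becomes $\alpha$.

\smallskip
The two steps show that $\alpha=0$ in $G_0(T)$. Hence
$0=h_*\alpha=[z]\cdot h_*[\OO_T]$. The class $h_*[\OO_T]$ has rank
$\deg g$, so this product is $(\deg g)[z]$ plus classes of closed
points. By (a) and (b) we get $i_*z=0$, so $z$ is a boundary.
\end{proof}

\section{Products of Tate Curves}

Let $E_1$ and $E_2$ be non-isogenous elliptic curves over $K$ with
split multiplicative reduction. Proposition \ref{change} lets us
replace them by isogenous curves.

\begin{lem}\label{normal}
Up to isogeny over $K$, the curves are
$$E_m:\ y^2+xy=x^3+t_m\qquad(m=1,2),$$
where $t_1\neq t_2$ and $\ord_v(t_1)=\ord_v(t_2)=k\geq3$.
\end{lem}

\begin{proof}
By Tate's theory \cite{tate}, a curve with split multiplicative
reduction is determined by its $j$-invariant and has the form
${\mathbb G}_m/q^\ZZ$ with $\ord_v(q)=-\ord_v(j)>0$. It is isogenous
to ${\mathbb G}_m/q^{n\ZZ}$ for all $n\geq1$. So we may assume that
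both $j$-invariants have order $-k\leq-3$. If $\ord_v(t)>0$, the curve
$y^2+xy=x^3+t$ has split multiplicative reduction and satisfies
$-1/j=t+432t^2$. Hensel's lemma now provides $t_1$ and $t_2$. They
differ because the curves are not isomorphic.
\end{proof}

Until Theorem \ref{main} we assume that the curves have this form.

\subsection{A semi-stable model of the product}

The Weierstra{\ss} models $\W_1$ and $\W_2$ have the same special
fibre, the cubic $N:y^2+xy=x^3$. Let $o$ be its node. The function
$s=y/(x+y)$ identifies the normalization of $N$ with $\CP^1$. The
points over $o$ are $s=0,\infty$, the origin is $s=1$, and the
inversion $(x,y)\mapsto(x,-x-y)$ is $s\mapsto1/s$.

Let $\E_m\to\W_m$ be the minimal regular model. This map is an
isomorphism away from $o$, and the special fibre of $\E_m$ is a
polygon of $k$ lines \cite[\S9.4, \S10.2]{liu}. We identify both
polygons with $\bigcup_{i\in\ZZ/k}A_i$, where $A_i=\CP^1$ and the node
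$P_i$ joins $\infty\in A_i$ to $0\in A_{i+1}$. Here $A_0$ is the
normalization of $N$ with its coordinate $s$, and the other $A_i$ are
contracted to $o$. Let $e\in A_0$ be the point $s=1$.

The product $\E_1\times\E_2$ is semi-stable except at the points
$(P_i,P_j)$. At such a point it has \'etale local equations
$u_1w_1=u_2w_2=\pi$, where $u_1$ cuts out $A_i$ on $\E_1$ and $u_2$
cuts out $A_j$ on $\E_2$. In a Zariski neighbourhood of the point,
blow up the component $A_{i+1}\times A_j=\{w_1=u_2=0\}$. This changes
nothing away from the point, so these blow-ups glue to a proper
morphism $\Z\to\E_1\times\E_2$. The two charts of the blow-up are
$$u_2=\rho w_1,\ \ u_1=\rho w_2,\ \ \pi=\rho w_1w_2
\qquad\text{and}\qquad
w_1=\sigma u_2,\ \ w_2=\sigma u_1,\ \ \pi=\sigma u_1u_2.$$
So $\Z$ is semi-stable, and its fibre over $(P_i,P_j)$ is a line
$F_{ij}$.

The components of $\Z_v$ are the strict transforms $S_{ij}$ of the
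surfaces $A_i\times A_j$. The charts show that $F_{ij}$ is an
exceptional curve on $S_{i+1,j}$ and on $S_{i,j+1}$, and that it meets
each of $S_{ij}$ and $S_{i+1,j+1}$ transversally in one point. Near
$F_{ij}$ the divisors $S_{ij}+S_{i,j+1}=\div(u_1)$ and
$S_{ij}+S_{i+1,j}=\div(u_2)$ are principal. Therefore
\begin{equation}\label{int}
F_{ij}\cdot S_{ij}=F_{ij}\cdot S_{i+1,j+1}=1,\qquad
F_{ij}\cdot S_{i+1,j}=F_{ij}\cdot S_{i,j+1}=-1,
\end{equation}
and $F_{ij}$ meets no other component.

Thus $S_{ij}$ is the toric surface obtained by blowing up
$\CP^1\times\CP^1$ at $(0,\infty)$ and $(\infty,0)$. Let $H_{ij}$ and
$V_{ij}$ be the strict transforms of $A_i\times P_j$ and
$P_i\times A_j$. The complement of the torus in $S_{ij}$ is a hexagon,
whose \emph{sides} are
$$V_{ij},\quad H_{ij},\quad F_{i-1,j},\quad V_{i-1,j},\quad
H_{i,j-1},\quad F_{i,j-1}.$$

\begin{lem}\label{pres}
Every curve on $S_{ij}$ is rationally equivalent to a non-negative
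combination of the sides of $S_{ij}$. The group $CH_1(\Z_v)$ is
generated by the $H_{ij}$, $V_{ij}$ and $F_{ij}$, subject only to the
relations
\begin{equation}\label{rel}
V_{ij}+F_{i,j-1}=V_{i-1,j}+F_{i-1,j},\qquad
H_{ij}+F_{i-1,j}=H_{i,j-1}+F_{i,j-1}.
\end{equation}
\end{lem}

\begin{proof}
An integral curve that is not a side is cut out on the torus by a
Laurent polynomial, which we may take to have non-zero constant term.
Such a polynomial has order $\leq0$ along every side, and this proves
the first claim. If a sum of divisors of functions, one on each
$S_{ij}$, involves only sides, then each function is a unit on its
torus and hence a monomial. So the relations are generated by the
divisors of the two coordinates on each $S_{ij}$, which give
\eqref{rel}.
\end{proof}

Put
$$\mE_1=\partial(E_1\times0,\pi)=\sum_iA_i\times e,\qquad
\mE_2=\partial(0\times E_2,\pi)=\sum_je\times A_j,\qquad
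\mF=\sum_{i,j}F_{ij}.$$
In $CH_1(\Z_v)$ we have
\begin{equation}\label{rulings}
A_i\times e=H_{i0}+F_{i-1,0},\qquad e\times A_j=V_{0j}+F_{0,j-1}.
\end{equation}

\begin{prop}\label{three}
Every balanced class on $\Z$ is a linear combination of $\mE_1$,
$\mE_2$ and $\mF$.
\end{prop}

\begin{proof}
By \eqref{rel} and \eqref{rulings}, any class can be written as
$$z=\sum_ia_i(A_i\times e)+\sum_jb_j(e\times A_j)+\sum_{i,j}c_{ij}F_{ij}.$$
Suppose $z$ is balanced. The divisor $\sum_jS_{ij}$ is the pull-back
of $A_i\subset\E_1$, and intersecting with it gives
$a_{i-1}-2a_i+a_{i+1}=0$ for all $i\in\ZZ/k$. So the $a_i$ are all
equal, and likewise the $b_j$. After subtracting multiples of the
balanced classes $\mE_1$ and $\mE_2$ we have $z=\sum c_{ij}F_{ij}$.

By \eqref{int}, the condition $z\cdot S_{ij}=0$ now reads
$c_{ij}-c_{i-1,j}=c_{i,j-1}-c_{i-1,j-1}$. Hence
$c_{ij}=c_{i0}+c_{0j}-c_{00}$, and $z$ is a combination of the sums
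$\sum_iF_{ij}$ and $\sum_jF_{ij}$. Summing the first relation in
\eqref{rel} over $i$ shows that $\sum_iF_{ij}$ is independent of $j$,
so it equals $\mF/k$. The second relation gives $\sum_jF_{ij}=\mF/k$
in the same way.
\end{proof}

\subsection{A linear form on the special fibre}

Define $\lambda:CH_1(\Z_v)\to\Q$ by
$$\lambda(H_{0j})=\lambda(V_{i0})=-1\ \text{ for all }i,j,\qquad
\lambda(F_{ij})=1\ \text{ if }i+j=-1\text{ in }\ZZ/k,$$
and $\lambda=0$ on all other generators. This respects the relations
\eqref{rel} term by term. Let $\Delta^+$ and $\Delta^-$ be the
closures in $S_{00}$ of the curves $s_1=s_2$ and $s_1s_2=1$ in the
torus. Let $\psi:\Z\to\W_1\times\W_2$ be the natural map.

\begin{lem}\label{sign}
We have $\lambda(\mE_1)=\lambda(\mE_2)=\lambda(\Delta^+)=0$ and
$\lambda(\Delta^-)=-2$. If $\Gamma$ is an integral curve with
$\psi(\Gamma)=(o,o)$, then $\lambda(\Gamma)\geq0$.
\end{lem}

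\begin{proof}
The form $\lambda$ vanishes on each class in \eqref{rulings}, hence on
$\mE_1$ and $\mE_2$. The images of $\Delta^+$ and $\Delta^-$ in
$A_0\times A_0$ are smooth of bidegree $(1,1)$. The first misses the
two blown-up points and the second passes through both. So
$$\Delta^+=A_0\times e+e\times A_0,\qquad
\Delta^-=\Delta^+-F_{-1,0}-F_{0,-1}$$
in $CH_1(\Z_v)$, which gives their values.

A curve $\Gamma$ over $(o,o)$ is either some $F_{ij}$, or lies on some
$S_{ij}$ with $i\neq0$ and $j\neq0$. The form $\lambda$ is
non-negative on every $F_{ij}$ and on every side of such an $S_{ij}$.
By Lemma \ref{pres}, $\lambda(\Gamma)\geq0$.
\end{proof}

\subsection{The third element}

The coordinate $x$ defines finite flat maps $\W_m\to\CP^1_\OO$ of
degree $2$. Let
$$C=E_1\times_{\CP^1}E_2\subset E_1\times E_2$$
be the curve $x_1=x_2$. It is integral. Otherwise it would have a
reduced component of degree one over $E_1$. That component would also
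have degree one over $E_2$, and the two curves would be isomorphic.

Let $f=y_1-y_2$. Subtracting the two Weierstra{\ss} equations gives,
on $C$,
$$f\cdot(y_1+y_2+x_1)=t_1-t_2\in K^*.$$
So $f$ is a unit on the affine part of $C$. The complement of the
affine part is a single point, the origin of $E_1\times E_2$. The
$0$-cycle $\div(f)$ is supported at this point and has degree $0$, so
it is zero. Hence for every $n$ we have an element
$$\Xi_n=(C,f^n/\pi)\in CH^2(E_1\times E_2,1).$$

\begin{lem}\label{xi}
For large $n$, $\lambda(\partial\Xi_n)>0$.
\end{lem}

\begin{proof}
The scheme $\W_1\times_{\CP^1_\OO}\W_2$ is flat over $\OO$, so it is
the closure of $C$ in $\W_1\times\W_2$. Its special fibre is the union
of the graphs of the identity and of the inversion on $N$. The map
$\psi$ is an isomorphism over a neighbourhood of every point of these
graphs other than $(o,o)$. So if $\CC$ is the closure of $C$ in $\Z$,
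the components of $\CC_v$ are $\Delta^+$, $\Delta^-$ and finitely many
curves $\Gamma_l$ over $(o,o)$.

The function $y_1-y_2$ is regular at $(o,o)$ and vanishes there, so
$f$ has positive order along every $\Gamma_l$. It has order $0$ along
$\Delta^-$, where it restricts to the non-zero function $2y_1+x_1$.
For large $n$, therefore,
$$\partial\Xi_n=m^+\Delta^+-m^-\Delta^-+\sum_lm_l\Gamma_l$$
with $m^-=\ord_{\Delta^-}(\pi)>0$ and all $m_l\geq0$. By Lemma
\ref{sign}, $\lambda(\partial\Xi_n)\geq2m^->0$.
\end{proof}

\subsection{Surjectivity}

\begin{thm}[Sreekantan]\label{main}
Let $E_1$ and $E_2$ be non-isogenous elliptic curves over a local
field $K$, both with split multiplicative reduction. For every
semi-stable model $\XX$ of $E_1\times E_2$, the boundary map
$$\partial:CH^2(E_1\times E_2,1)\otimes\Q\longrightarrow PCH^1(\XX_v)$$
is surjective.
\end{thm}

\begin{proof}
By Lemma \ref{normal} there is an isogeny $g:X'\to E_1\times E_2$,
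where $X'$ is a product of the form studied above. Let $\Z$ be its
model. The boundary $\partial\Xi_n$ is balanced, so by Proposition
\ref{three}
$$\partial\Xi_n=a\mE_1+b\mE_2+c\mF$$
with $a,b,c\in\Q$. For large $n$, Lemmas \ref{sign} and \ref{xi} give
$c\neq0$. Since $\mE_1$ and $\mE_2$ are boundaries, so is $\mF$. By
Proposition \ref{three} again, every balanced class on $\Z$ is a
boundary. Proposition \ref{change}, applied to $g$, finishes the
proof.
\end{proof}

\section{Final Remarks}

By \eqref{loc}, the theorem says that the kernel of
$CH^2(\XX)\to CH^2(E_1\times E_2)$, with rational coefficients, embeds
in $\bigoplus_jCH_0(Y_j)$ by restriction to the components.

The conclusion holds for any two elliptic curves with non-integral
$j$-invariants, isogenous or not. Proposition \ref{change} does not
require $X'$ to be geometrically connected. So we may construct $X'$
over a finite separable extension of $K$ over which both curves are
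Tate curves, and which contains a root of unity $\zeta\neq1$. The
hypothesis on isogeny served only to make the two curves of Lemma
\ref{normal} non-isomorphic. If their Tate parameters are both $q$,
replace one of them by $\zeta q$, which gives an isogenous curve.

The second case of the introduction also follows from Proposition
\ref{change}. Suppose that $E_1$ has good reduction, that $E_2$ is a
Tate curve with $k\geq3$, and that the residue field is finite. Then
$\E_1\times\E_2$ is already semi-stable. As
$\operatorname{Pic}^0(\E_{1,v})$ is finite, every class on its special
fibre has the form $a(\E_{1,v}\times e)+\sum_jb_j(0\times A_j)$. If
the class is balanced, the $b_j$ are equal as in Proposition
\ref{three}, so it is the boundary of a decomposable element.

\end{document}
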